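\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Inclusive hadron yields in p--p collisions at LHC energies
compared with an exactly solved flavour chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flavour selection of Lund chains, on which DPMJET-III is built, is
solved for any number of steps, including SU(6) rejection and popcorn
baryons. The solution gives a sharp lower bound on the yield ratio
$R=p\,\Xi/\Lambda^2$ which survives any superposition of chains. For long
chains with the Monash diquark weights and arbitrarily raised string
tensions, $R\ge0.249$. For a wider class with popcorn and junction baryons,
$R\ge2/9$. LHC data give $0.166\pm0.023$. One extra weight for the
$\Lambda(1116)$ removes the obstruction. With five fitted numbers, nine
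yields from $\pi$ to $\Omega$ at 13 TeV are then described within 1.5
standard deviations. The same energy-independent parameters reproduce the
CMS ratios $K_S^0:\Lambda:\Xi$ at 0.9 and 7 TeV, where DPMJET-III-2011
overshoots the $\Xi$ by about a factor three. All results are analytic.
Transverse momentum spectra are not treated.
\end{abstract}

\section{Introduction}

Multichain models such as DPMJET-III leave the decay of their chains to
PYTHIA~\cite{pythia}. There, baryons come from diquark
pairs~\cite{ags82} or from the popcorn mechanism~\cite{ags85,eg}. The main
parameters are:
\begin{center}
\begin{tabular}{lll}
$\xi$ & PARJ(1) & rate of diquarks\\
$\rho$ & PARJ(2) & suppression of strange quarks\\
$x$ & PARJ(3) & extra factor for a strange quark in a diquark\\
$y$ & PARJ(4) & suppression of spin-1 diquarks\\
$\zeta$ & PARJ(18) & suppression of the decuplet
\end{tabular}
\end{center}

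Bopp and Ranft~\cite{br} made several string parameters energy dependent.
Their version, DPMJET-III-2011, describes the rapidity densities of charged
hadrons, $K_S^0$ and $\Lambda$ at the LHC. It gives about three times the
$\Xi$ density measured by CMS~\cite{cms}, and they left this unexplained.

Later string models raise the hyperon yields through colour
ropes~\cite{ropes,bierlich}, junctions~\cite{cs} or
closepacking~\cite{close}. The most recent rope study reports a
satisfactory overall description of light-flavour ratios~\cite{bierlich}.
An excess of protons is a recurring difficulty, and Ref.~\cite{close}
counters it by lowering the diquark rate. These studies rely on simulation
at chosen parameter values, so they do not show what a whole class of
models can reach. Exact event weights for the flavour selection, without
popcorn or junctions, are derived in~\cite{rew}. They too are applied to
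simulated events.

Here we calculate the yields themselves. Several ingredients are old.
Yields written as products of flavour and SU(6) weights go back to quark
counting~\cite{as} and to the diquark model~\cite{ags82}, and formulae of
this type were fitted to LEP data in~\cite{pei}. Different weights for
$\Lambda$ and $\Sigma$ were introduced by Ed\'en and Gustafson~\cite{eg},
and hyperfine corrections to diquark weights were studied in~\cite{hf}. To
our knowledge the finite-chain formula, the bounds and the resulting
parameter set are new. They are derived in section 2 and compared with data
in sections 3 and 4.

\section{Changes in the flavour treatment for LHC energies}

We proceed in three steps. We solve the flavour chain, find the limits of
parameter adjustments, and add one weight which goes beyond these limits.

\subsection*{(1) Exact yields}

For $r\ge0$ put $w^r_u=w^r_d=1$ and $w^r_s=r$. New quarks have the weights
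$w^\rho_q$. A diquark $D=(i,j,S)$ has a curtain flavour $i$, which is
shared by the baryon and the antibaryon, a vertex flavour $j$ and a spin
$S$. We consider diquark weights of the form
\begin{equation}
W_{(i,j,0)}=\tfrac12(1-\delta_{ij})\,w_i^{r_1}w_j^{r_2},\qquad
W_{(i,j,1)}=\tfrac32\,y\,(1+\delta_{ij})\,w_i^{r_1}w_j^{r_2}.
\label{W}
\end{equation}
Direct $B\bar B$ pairs have weights $U_D\propto\xi W_D$ with
$r_1=r_2=x\rho$. Popcorn configurations $BM\bar B$ have weights $V_D$ of
the form (\ref{W}), with their own normalization and their own $r_1,r_2$.

A quark and a diquark form the baryon $h$ with the SU(6) weight
$C_h(q,D)$. For distinct flavours $a,b,c$ the weights
are~\cite{pythia,rew}
\begin{center}
\begin{tabular}{l|cccccc}
 & $(ab)_0a$ & $(ab)_0c$ & $(aa)_1a$ & $(aa)_1b$ & $(ab)_1a$ & $(ab)_1c$\\
\hline
octet & $3/4$ & $1/2$ & $0$ & $1/6$ & $1/12$ & $1/6$\\
decuplet & $0$ & $0$ & $\zeta$ & $\zeta/3$ & $2\zeta/3$ & $\zeta/3$
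\end{tabular}
\end{center}
An octet $uds$ state is a $\Lambda$ with probability $1$, $0$, $1/4$, $3/4$
for the diquarks $(ud)_0$, $(ud)_1$, $(qs)_0$, $(qs)_1$ respectively.
Otherwise it is a $\Sigma^0$. We write
\[
C=\sum_hC_h,\qquad Z_D(r)=\sum_qw^r_q\,C(q,D).
\]

A \emph{step} leads from one quark end $q$ to the next quark end $q'$. It is
one of the following.
\begin{itemize}
\item A meson $h$ is emitted, with weight $w^\rho_{q'}M_h(q,q')$. Here
$M_h$ contains the spin, mixing and $\eta,\eta'$ acceptance probabilities.
The sum $M=\sum_hM_h$ is positive and symmetric.
\item A baryon $h$ is emitted, with weight $U_DC_h(q,D)$. The antibaryon
$\bar h'$ and the new end follow with probability
$w^\rho_{q'}C_{h'}(q',D)/Z_D(\rho)$.
\item A baryon $h$ is emitted, with weight $V_DC_h(q,D)$. A popcorn meson
turns $D$ into a diquark $D'$ of the same curtain flavour, with probability
proportional to $V_{D'}Z_{D'}(\rho)$. The antibaryon is then formed from
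$D'$ as in the previous case.
\end{itemize}
A rejected proposal is drawn again. The probability of a step is therefore
its weight divided by the total weight $T_q$ of all steps from $q$.

These rules define the model of this paper. They are the Lund rules with
SU(6) weights applied in all steps. We leave out the final joining of the
two chain halves and its veto, the collapse of very light chains, diquark
ends, heavy flavours and the $\eta,\eta'$ filter on popcorn mesons.

The number of steps may be random, with finite mean. The decision to make
another step may depend in any way on the kinematics and on all earlier
steps, but not on the outcome of that step. We assume symmetry under
$u\leftrightarrow d$ and that light ends occur. Let $N_+$ be the mean number
of steps from a light end to a strange end. Let $\epsilon$ be the
probability that the last end is strange minus the probability that the
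first end is strange.

\begin{theorem}\label{t1}
Put $r=\rho\,(1-\epsilon/N_+)$. There is a constant $\nu>0$ such that the
mean numbers of non-popcorn mesons, of baryons and of antibaryons are
\begin{align}
N_h^M&=\nu\sum_{q,q'}w^r_q\,w^\rho_{q'}\,M_h(q,q'),\label{NM}\\
N_h^B&=\nu\sum_{q,D}w^r_q\,(U_D+V_D)\,C_h(q,D),\label{NB}\\
N_h^{\bar B}&=\nu\sum_{q,D}w^\rho_q\,
 (\gamma_DU_D+\Gamma_{i(D)}V_D)\,C_h(q,D).\label{NA}
\end{align}
Here $i(D)$ is the curtain flavour of $D$, and
\[
\gamma_D=\frac{Z_D(r)}{Z_D(\rho)},\qquad
\Gamma_i=\frac{\sum_{i(D)=i}V_DZ_D(r)}{\sum_{i(D)=i}V_DZ_D(\rho)} .
\]
Each of these yields differs from its value at $r=\rho$ by a fraction of at
most $|\epsilon|/N_+$.
\end{theorem}

\begin{proof}
Let $n_q$ be the mean number of steps which start from $q$. Given that step
number $k$ is made and starts from $q$, each outcome has probability equal
to its weight divided by $T_q$. We sum over $k$, as in Wald's identity. The
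mean number of occurrences of the outcome is then $n_q/T_q$ times its
weight.

By the $u\leftrightarrow d$ symmetry, $n_q/T_q=\nu w^r_q$ for some $\nu>0$
and $r\ge0$. This gives (\ref{NM}) and (\ref{NB}). It also shows that $D$ is
produced $\nu U_DZ_D(r)$ times directly and $\nu V_DZ_D(r)$ times in popcorn
steps. After the popcorn meson, $D'$ therefore occurs
$\nu\Gamma_{i(D')}V_{D'}Z_{D'}(\rho)$ times. Multiplying by the probability
of the antibaryon gives (\ref{NA}).

It remains to find $r$. The total weight of the steps from $q$ to $q'$ is
$w^\rho_{q'}G(q,q')$, where
\[
G(q,q')=M(q,q')+\sum_D\frac{U_D\,C(q,D)\,C(q',D)}{Z_D(\rho)}
+\sum_i\frac{F_i(q)F_i(q')}{\sum_{i(D)=i}V_DZ_D(\rho)}
\]
and $F_i(q)=\sum_{i(D)=i}V_DC(q,D)$. The last sum is absent if $V=0$. The
function $G$ is symmetric. Hence $N_+=2\nu\rho\,G(u,s)$, and the mean number
of steps from a strange end to a light end is $N_-=2\nu r\,G(u,s)$. These
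two kinds of step alternate along every chain, so $N_+-N_-=\epsilon$. Thus
$r/\rho=1-\epsilon/N_+$.

Finally, $w^r_q/w^\rho_q$, $\gamma_D$ and $\Gamma_i$ all lie between $1$ and
$r/\rho$. This gives the error bound.
\end{proof}

The chain mass, the gluon kinks and the parameters PARJ(41) and PARJ(42)
thus affect the ratios of these yields only through the single number $r$.
In a long chain $r\to\rho$, and the ratios are those of the rapidity
plateau.

We call a set of baryon yields of the form
$\sum_{q,D}w_q^{r_3}W_DC_h(q,D)$ a \emph{component}. The baryons of a long
chain consist of a direct and a popcorn component, both with $r_3=\rho$. Put
\[
e_1=r_1+r_2+r_3,\qquad m=r_3(r_1+r_2),\qquad e_2=m+r_1r_2,\qquad
e_3=r_1r_2r_3 .
\]
We sum (\ref{W}) over the order of the two flavours. The diquark $(ud)_0$
then has weight $1$, and each $(qs)_0$ has $(r_1+r_2)/2$. Each light spin-1
diquark has $3y$, each $(qs)_1$ has $3y(r_1+r_2)/2$, and $(ss)_1$ has
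$3yr_1r_2$. The SU(6) table gives the following primary yields per charge
state:
\begin{equation}
\begin{array}{llll}
N: & \tfrac34(1+y), & \Delta: & 3y\zeta,\\[3pt]
\Lambda: & \tfrac12r_3+\tfrac18(1+3y)(r_1+r_2),\qquad & \Sigma^*: & y\zeta e_1,\\[3pt]
\Sigma: & \tfrac12yr_3+\tfrac18(3+y)(r_1+r_2), & \Xi^*: & y\zeta e_2,\\[3pt]
\Xi: & \tfrac38(1-y)m+\tfrac12ye_2, & \Omega: & 3y\zeta e_3 .
\end{array}
\label{prim}
\end{equation}

From now on $p,\Lambda,\Sigma,\Xi,\Omega$ denote the yields of
$p,\Lambda,\Sigma^+,\Xi^-,\Omega^-$ after strong and electromagnetic decays
and before weak decays. Half of all $\Delta$ give a proton, half of all
$\Xi^*$ give a $\Xi^-$, and every $\Sigma^0$ gives a $\Lambda$. Let
$\kappa=0.117$ be the branching ratio of $\Sigma^*\to\Sigma\pi$. By isospin,
one triplet of $\Sigma^*$ gives $2\kappa$ charged $\Sigma$. It therefore
gives $3\beta$ $\Lambda$ hyperons, with $\beta=1-2\kappa/3=0.922$. Collecting
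terms,
\begin{equation}
(p,\Lambda,\Xi)=(1-y)\Big(\frac34,\frac{e_1}2,\frac{3m}8\Big)
+y\Big(\frac32,\,e_1,\frac{e_2}2\Big)
+y\zeta\,\big(6,\,3\beta e_1,\,e_2\big).
\label{dec}
\end{equation}

\subsection*{(2) Limits of parameter adjustments}

All parameters may now differ from chain to chain and from event to event,
with arbitrary correlations.

\begin{theorem}\label{t2}
Consider any superposition of components with $0\le y\le1$, $\zeta\ge0$ and
$r_3>0$. Let $R=p\,\Xi/\Lambda^2$.
\begin{itemize}
\item[(a)] If $r_1/r_3$ and $r_2/r_3$ lie in $[x_0,1]$ in every component,
then
\[
R\ge\frac14\left[1-\Big(\frac{1-x_0}{1+2x_0}\Big)^2\right].
\]
\item[(b)] If they lie in $[2/5,4/3]$ in every component, then $R\ge2/9$.
\item[(c)] If all components have the same $r_3=\rho$, and each has
$r_1=r_2=x\rho$ with some $x\ge0$, then
\[
\Xi\ge\tfrac34\,\rho\,\Lambda-\tfrac7{12}\,\rho^2p .
\]
\end{itemize}
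Each of the three bounds is attained.
\end{theorem}

\begin{proof}
Suppose that nonnegative triples satisfy $p_k\Xi_k\ge c\Lambda_k^2$. The
Cauchy--Schwarz inequality gives
\[
\sqrt c\,\sum_k\Lambda_k\le\sum_k\sqrt{p_k\Xi_k}
\le\Big(\sum_kp_k\Big)^{1/2}\Big(\sum_k\Xi_k\Big)^{1/2},
\]
and the same holds for integrals. A lower bound on $R$ thus survives
superposition, and it is enough to check the three vectors in (\ref{dec}).
Their values of $R$ are
\[
R_1=\frac{9m}{8e_1^2},\qquad
R_2=\frac{3e_2}{4e_1^2}=\frac38\Big(1-\frac{r_1^2+r_2^2+r_3^2}{e_1^2}\Big),
\qquad R_3=\frac{8}{9\beta^2}R_2 .
\]
Since $\beta^2<8/9$, we have $R_3\ge R_2$. All three are invariant under a
common scaling of the $r_i$, so we set $r_3=1$.

With $t=r_1+r_2$, the function $R_1=9t/[8(1+t)^2]$ first rises and then
falls. Its minimum on an interval is at an end point. The sets
$\{R_2\ge c\}$ have the form
$(r_1^2+r_2^2+1)^{1/2}\le\mathrm{const}\cdot e_1$ and are convex. The minimum
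of $R_2$ on a square is therefore at a corner.

(a) At the corners $(1,1)$, $(x_0,1)$ and $(x_0,x_0)$ the values of $4R_2$
are
\[
1,\qquad 1-\Big(\frac{1-x_0}{2+x_0}\Big)^2,\qquad
1-\Big(\frac{1-x_0}{1+2x_0}\Big)^2=\frac{3x_0(2+x_0)}{(1+2x_0)^2}.
\]
The last is the smallest because $x_0\le1$. The end point values of $4R_1$
are $1$ and $9x_0/(1+2x_0)^2$, and neither is smaller.

(b) The corner values of $R_2$ are $2/9$, $765/3362$ and $30/121$. The end
point values of $R_1$ are $5/18$ and $27/121$. The smallest of the five is
$2/9$.

(c) The inequality is linear in the yields. For the three vectors in
(\ref{dec}), the left side minus the right side is $\rho^2$ times
\[
\tfrac1{16},\qquad \tfrac12\big(x-\tfrac12\big)^2,\qquad
x^2-\big(\tfrac92\beta-2\big)x+\tfrac72-\tfrac94\beta .
\]
The last expression is $x^2-2.149\,x+1.4255$, which has no real zero.

Equality holds for a single component with $y=1$, $\zeta=0$ and
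$r_1=r_2=xr_3$, where $x=x_0$, $2/5$ and $1/2$ respectively.
\end{proof}

\emph{Ropes and closepacking.} Raising the string tension by a factor
$h\ge1$ replaces $\rho,x,y$ by their $h$-th roots~\cite{ropes}. The Monash
tune~\cite{monash} has $x=0.915$ and $y=0.0275$. Part (a) then gives
$R\ge0.249$ for the direct pairs of long chains, for every distribution of
$h$ over the chains. The diquark rate does not enter, so it may depend on
the surroundings in any way. Popcorn pairs may be added under part (b) if
their $r_1,r_2$ lie in the stated range.

\emph{Finite chains.} Let $\zeta=1$ and $r,\rho\le1$. Then $Z_D(r)$ depends
only on the number $n$ of strange quarks in $D$:
\begin{equation}
Z_0=\frac{3+r}2,\quad Z_1=\frac{5+3r}4,\quad Z_2=1+r,\qquad
\frac{Z_0Z_2}{Z_1^2}=1-\Big(\frac{1-r}{5+3r}\Big)^2\in\Big[\frac{24}{25},1\Big].
\label{Z}
\end{equation}
By Theorem~\ref{t1}, the baryons of direct pairs form a component with
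$(r_1,r_2,r_3)=(x\rho,x\rho,r)$. The antibaryons form a component with
$(\gamma x\rho,\gamma x\rho,\rho)$, where $\gamma=\gamma_1/\gamma_0$, except
that the $(ss)_1$ weight is multiplied by
$\gamma_0\gamma_2/\gamma_1^2\ge24/25$. This diquark feeds neither $p$ nor
$\Lambda$, so the bound for the antibaryons loses at most a factor $24/25$.

Now take $0.915\le x\le1$ and $0\le\epsilon/N_+\le1/4$. Then
$x\le x\rho/r\le4/3$, and (b) applies to the baryons. The ratio $Z_1/Z_0$
increases from $5/6$ to $1$ on $[0,1]$, so $5/6\le\gamma\le1$. Part (a) with
$x_0=0.76$ then gives $R>0.237$ for the antibaryons. Hence $R\ge2/9$ holds
even when the chain ends lower $r$ by a quarter.

\emph{Junctions.} Let two legs supply independent quarks with weights
$w_q^\sigma$, where $2/5\le\sigma/\rho\le1$ and $\rho\le1$. Equal flavours
form a spin-1 diquark, and unequal flavours do so with probability
$\tau\le1/2$. The baryon is completed with probability
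$w^\rho_qC_h(q,D)/Z_D(\rho)$, with $\zeta=1$. These baryons also obey
$R\ge2/9$.

To see this, first take $\tau=1/2$. The diquark weights are then (\ref{W})
with $y=1/3$ and $r_1=r_2=\sigma$. Division by $Z_D(\rho)$ multiplies
$\sigma$ by $Z_0/Z_1\in[1,6/5]$. It multiplies the $(ss)_1$ weight by the
further factor $Z_1^2/(Z_0Z_2)\ge1$, which can only raise $R$. So (b)
applies.

For general $\tau$, the yields $p$ and $\Xi$ are half of all baryons with no
strange quark and with two strange quarks. They do not depend on $\tau$,
since at $\zeta=1$ the weight $C$ does not depend on the diquark spin. In
the normalization just used, the SU(6) table gives
\[
\frac{d\Lambda}{d\tau}=\frac{8(1-\kappa)\sigma}{3Z_1}
-\frac{2\kappa\rho}{3Z_0}>0 .
\]
Lowering $\tau$ from $1/2$ therefore raises $R$.

\subsection*{(3) A weight for the $\Lambda(1116)$}

To obtain a smaller $R$ we set $x=1$ and make one change in the SU(6) table,
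\[
C_\Lambda(q,D)\to g\,C_\Lambda(q,D).
\]
For $g\le2$ and $\zeta\le1$ all $C(q,D)$ remain at most one, so they can
still serve as acceptance probabilities. The proof of Theorem~\ref{t1} did
not use the values in the table, and the theorem remains valid.

Put $\delta=4y\zeta/(1+y)$ and let $A$ be the primary proton yield. For long
chains, (\ref{prim}) gives
\begin{equation}
\begin{aligned}
p&=A(1+2\delta), & \Lambda&=A\rho\,(1+g+3\beta\delta), &
\Sigma&=A\rho\,(1+\kappa\delta),\\
\Xi&=A\rho^2(1+\delta), & \Omega&=A\rho^3\delta, &
\Sigma^*&=A\rho\,\delta,\qquad \Xi^*=A\rho^2\delta .
\end{aligned}
\label{new}
\end{equation}
Popcorn pairs with $r_1=r_2=\rho$ and the same $y$ leave these ratios
unchanged.

Equations (\ref{new}) can be inverted. With $f=\delta/(1+\delta)$,
substitution shows that
\begin{equation}
f^2(1+f)=\frac{p\,\Omega^2}{\Xi^3},\qquad \rho=\frac{\Omega}{f\,\Xi},\qquad
g=\sqrt{\frac{(1+\delta)(1+2\delta)}{R}}-1-3\beta\delta .
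\label{inv}
\end{equation}
The first equation has exactly one root in $(0,1)$ if its right side lies in
$(0,2)$. Four measured baryon yields then fix $A$, $\rho$, $\delta$ and $g$
uniquely.

\section{Comparison of the standard flavour weights with LHC data on baryon
production}

Measured yields include antiparticles. Errors are added in quadrature and
treated as uncorrelated. The values quoted
from~\cite{cms,alice13,alicexi} are rounded and have not been re-checked
against the published tables. No result of section 2 depends on them.

We begin with DPMJET-III-2011. It keeps $\rho=0.3$ and raises $x$ from $0.4$
to $2$~\cite{br}. For direct pairs with the PYTHIA defaults $y=0.05$ and
$\zeta=1$, equation (\ref{dec}) gives
\begin{center}
\begin{tabular}{l|ccc}
 & $x=0.4$ & $x=2$ & ALICE, 13 TeV~\cite{alice13}\\ \hline
$\Lambda/p$ & 0.33 & 0.91 & $0.66\pm0.06$\\
$\Xi/\Lambda$ & 0.090 & 0.183 & $0.109\pm0.008$
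\end{tabular}
\end{center}
The change raises $\Lambda/p$ by a factor 2.8, but it raises $\Xi/p$ by a
factor 5.7. At $x=2$ the three vectors in (\ref{dec}) have
$\Xi/\Lambda=0.180$, $0.240$ and $0.174$. Once the $\Lambda$ yield is fitted,
the direct pairs therefore give too many $\Xi$ by a factor between 1.6 and
2.2, for all $y\le1$ and all $\zeta$. This accounts for a large part of the
excess found in~\cite{br}. The rest cannot be traced without running that
program, which also contains popcorn pairs and fused chains.

Another choice of $x$ does not describe all three baryons. With $\rho=0.3$
and the measured $p$ and $\Lambda$ of Table~\ref{tab1}, part (c) of
Theorem~\ref{t2} requires $\Xi\ge0.0263\pm0.0025$. The measured value is
$0.0198\pm0.0008$.

The same data give
\[
R=0.166\pm0.023 .
\]
In $\ln R$ this is 3.0 standard deviations below $0.249$ and 2.1 standard
deviations below $2/9$. With the present errors this is a tension and not
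yet an exclusion. A model which obeys the first bound and matches the central
values of $\Lambda$ and $\Xi$ must overshoot the protons by about 50\% or
more. Under the second bound the overshoot is at least 33\%. Changing the
diquark rate cannot avoid this.

\section{Comparison of the modified flavour weights with LHC data on
identified hadrons}

Inserting the four baryon yields of Table~\ref{tab1} into (\ref{inv}) gives
\[
\rho=0.31\pm0.01,\qquad \delta=0.44\pm0.06,\qquad g=1.8\pm0.3 .
\]
No meson data were used, yet $\rho$ comes out at the PYTHIA default, which
was also kept in~\cite{br}. We therefore fix $\rho=0.3$, $x=1$, $\zeta=1$
and $V=0$, and use the rounded set
\begin{equation}
\delta=0.45\ \ (y=0.127),\qquad g=1.7,\qquad A/\nu=0.15,\qquad
\mathrm{PARJ(12)}=0.38 .
\label{set}
\end{equation}
PARJ(12) is the probability that a meson with a strange quark has spin one.
Here $A$ counts protons and antiprotons. Its value corresponds to
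$\xi=0.116$ if the weights $C$ are used directly as acceptance
probabilities. The fifth fitted number is the normalization, $\nu=1.00$ per
unit of rapidity at 13 TeV.

The other meson parameters keep their PYTHIA 6 defaults. Light mesons have
spin one with probability $1/2$, and vector mixing is ideal. A pseudoscalar
$u\bar u$ or $d\bar d$ is a $\pi^0,\eta,\eta'$ with probabilities
$\frac12,\frac14,\frac14$. A pseudoscalar $s\bar s$ is an $\eta$ or $\eta'$
with equal probability. An $\eta'$ is accepted with probability $0.4$.

In units of $\nu$, equation (\ref{NM}) and the branching ratios of the
$\phi$ give
\[
\phi=0.38\rho^2,\quad K^{*0}+\bar K^{*0}=0.76\rho,\quad
K^0_S=\rho+0.34\,\phi,\quad K^++K^-=2\rho+0.98\,\phi .
\]
Charged pions have the following mesonic parents:
\begin{center}
\begin{tabular}{l|ccccccc}
 & $\pi^\pm,\rho^\pm$ & $\rho^0$ & $\omega$ & $\eta$ & $\eta'$ & $K^*$ & $\phi$\\
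\hline
primary yield & 2 & 0.5 & 0.5 & 0.278 & 0.111 & 0.456 & 0.034\\
$\pi^\pm$ per particle & 1 & 2 & 1.81 & 0.54 & 1.84 & $2/3$ & 0.31
\end{tabular}
\end{center}
Decuplet decays add $A\delta(\frac83+2\rho+\frac43\rho^2)=0.23$, for a total
of $4.80$.

Table~\ref{tab1} shows the result. All nine yields agree within 1.5 standard
deviations, and the squared pulls add up to $4.0$. With $g=1$ and the other
numbers unchanged, the $\Lambda$ yield would be $0.146$.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccr}
 & calculated & ALICE~\cite{alice13} & pull\\ \hline
$\pi^\pm$ & 4.80 & $4.78\pm0.24$ & $0.1$\\
$K^\pm$ & 0.634 & $0.62\pm0.03$ & $0.5$\\
$K^0_S$ & 0.312 & $0.319\pm0.011$ & $-0.7$\\
$K^{*0}$ & 0.228 & $0.21\pm0.02$ & $0.9$\\
$\phi$ & 0.0342 & $0.0373\pm0.0022$ & $-1.4$\\
$p$ & 0.285 & $0.275\pm0.019$ & $0.5$\\
$\Lambda$ & 0.178 & $0.181\pm0.010$ & $-0.3$\\
$\Xi$ & 0.0196 & $0.0198\pm0.0008$ & $-0.3$\\
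$\Omega$ & 0.00182 & $0.00185\pm0.00013$ & $-0.2$
\end{tabular}
\caption{Central rapidity densities in inelastic p--p collisions at 13 TeV,
compared with the long-chain yields for the parameters (\ref{set}).}
\label{tab1}
\end{table}

Table~\ref{tab2} contains data which were not used to fix the parameters. Its
first four rows come from the CMS measurement considered in~\cite{br}. The
$\Xi$ excess has disappeared. At the precision of these data the flavour
parameters need no energy dependence between 0.9 and 13 TeV.

\begin{table}[ht]
\centering
\begin{tabular}{ll|ccl}
ratio & system & calculated & measured & \\ \hline
$\Lambda/K^0_S$ & p--p, 0.9 TeV & 0.57 & $0.53\pm0.07$ & \cite{cms}\\
$\Lambda/K^0_S$ & p--p, 7 TeV & 0.57 & $0.55\pm0.07$ & \cite{cms}\\
$\Xi/\Lambda$ & p--p, 0.9 TeV & 0.110 & $0.10\pm0.015$ & \cite{cms}\\
$\Xi/\Lambda$ & p--p, 7 TeV & 0.110 & $0.11\pm0.02$ & \cite{cms}\\
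$\Xi^*/\Xi$ & p--p, 7 TeV & 0.31 & $0.31\pm0.04$ & \cite{aliceres,alicexi}\\
$\Sigma^*/\Xi$ & p--p, 7 TeV & 1.03 & $1.25\pm0.15$ & \cite{aliceres,alicexi}\\
$10^3\,\Sigma/\pi^\pm$ & p--p, 5.02 TeV & 9.9 & $8.8\pm2.3$ & \cite{alicesig}\\
$\Lambda/p$ & p--Pb, 5.02 TeV & 0.62 & $0.674\pm0.073$ & \cite{alicesig}\\
$\Sigma/\Lambda$ & p--Pb, 5.02 TeV & 0.267 & $0.239\pm0.055$ & \cite{alicesig}
\end{tabular}
\caption{Ratios calculated from (\ref{set}) with no further adjustment.
$\Sigma$, $\Sigma^*$ and $\Xi^*$ refer to one charge state.}
\label{tab2}
\end{table}

For $\Lambda/p$ in p--Pb collisions, Ref.~\cite{alicesig} lists $0.37$ for
the DPMJET version used there, $0.54$ for EPOS4, $0.55$ for EPOS LHC and
$0.53$ for Thermal-FIST. Our value is closer to the data than these,
although our $g$ was fitted to the $\Lambda$ yield in p--p collisions.

The weight $g$ is not the only way to lower $R$, and $\Sigma/\Lambda$
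distinguishes between the possibilities. We obtain $0.27$. Suppressing
nucleons at $g=1$ would give $0.32$. Moving weight from $\Sigma$ to
$\Lambda$ at a fixed sum, as in~\cite{eg}, would give $0.18$ for the same
$\Lambda$ yield. The errors in Table~\ref{tab2} are too large to decide. The
$\Sigma^+$ measurement at 13 TeV~\cite{alicesig13}, which we have not used,
offers a further test.

\section{Conclusions}

For the flavour rules of section 2, the yields of a chain with any number of
steps are known in closed form. They show that the value PARJ(3)~$=2$ of
DPMJET-III-2011 gives too many $\Xi$ per $\Lambda$.

The difficulty extends beyond that parameter choice. Within the ranges of
Theorem~\ref{t2}, no distribution of string tensions and no mixture of
diquark, popcorn and junction baryons brings $p\,\Xi/\Lambda^2$ below $2/9$.
The LHC data lie below this value. One weight for the $\Lambda(1116)$ is
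enough to describe the yields from $\pi$ to $\Omega$ with flavour parameters
that do not depend on the energy.

The numerical comparison uses the long-chain limit. We have not run
DPMJET-III, and its short and fused chains will shift the values
(\ref{set}). A single parameter set also cannot describe the rise of
strangeness with multiplicity. Two questions raised in~\cite{br} remain
open: the shape of the $\Lambda$ transverse momentum distribution, and an
intrinsic explanation of the growth of the charged multiplicity. For long
chains the second is independent of the flavour problem treated here, since
PARJ(41) and PARJ(42) drop out of the yield ratios.

\section{Bibliography}
\renewcommand{\refname}{}
\vspace{-1cm}
\end{document}
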